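\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}

\begin{document}

\title[Mostow's discreteness problem]
{Mostow's discreteness problem\\ for the exceptional reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Couwenberg, Heckman and Looijenga deform a finite complex reflection group into a family of subgroups of $\PU(n,1)$, and give a sufficient condition for a member of the family to be a lattice. We determine exactly which members are discrete when $n\ge3$. For the classical reflection groups this is a theorem of Mostow, and we treat the exceptional groups.

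It follows that the construction yields no non-arithmetic lattice when $n\ge4$, even after restriction to an intersection of mirrors, and only the two known commensurability classes when $n=3$. In dimension three we find three discrete groups beyond those of Couwenberg--Heckman--Looijenga. Each lies in a cocompact arithmetic lattice.
\end{abstract}

\maketitle

\section{Introduction}

Let $\om=e^{2\pi i/3}$. The $45$ hyperplanes
\begin{equation}\label{eq:g33}
\begin{gathered}
x_j=\om^a x_k\qquad(1\le j<k\le4),\\
\om^{a_1}x_1+\cdots+\om^{a_4}x_4+\sqrt2\,x_5=0\qquad
(a_1+\cdots+a_4\equiv0 \bmod 3)
\end{gathered}
\end{equation}
in $\IC^5$ are the mirrors of Burkhardt's reflection group $G_{33}$. Its five generating reflections have order two. They can be deformed, keeping their braid relations, into complex reflections of order four, and they then generate a subgroup of $\PU(4,1)$.

This group is a natural candidate for a non-arithmetic lattice. Every proper parabolic subgroup of $G_{33}$ has deformed into a discrete group, and one of these is commensurable with the non-arithmetic lattice in $\PU(3,1)$ of Deligne and Mostow \cite{DM}. We will see that the group is nevertheless not discrete, and our aim is to settle all questions of this kind.

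Some background will explain the interest. Non-arithmetic lattices in $\PU(n,1)$, $n\ge2$, are known only for $n=2,3$ (see \cite{Yu} for a recent account). Deligne and Mostow obtained theirs as monodromy groups of Lauricella's hypergeometric functions, under an integrality condition on the parameters. That condition is not necessary for discreteness, and Mostow \cite{Mo} went on to find all the parameters for which the monodromy is discrete.

Couwenberg, Heckman and Looijenga \cite{CHL} replaced Lauricella's equations by the Dunkl connection of an arbitrary finite complex reflection group $W$. The Lauricella case corresponds to the symmetric and monomial groups. They proved that the monodromy is a lattice under a sufficient condition, the Schwarz condition. Deraux \cite{De} found in their list a second class of non-arithmetic lattices in $\PU(3,1)$, coming from $G_{29}$, and Yu \cite{Yu} recently obtained a new class in $\PU(2,1)$ by restricting that example to a mirror. As far as we know, the parameters which violate the Schwarz condition have not been classified for the exceptional groups of rank at least four.

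Suppose the generating reflections have been deformed to rotate by $2\pi t$, with $0<t<\frac12$, and that the resulting group lies in $\PU(n,1)$. For $n\ge4$ we prove in Theorem \ref{thm:high} that it is discrete exactly when
\[
1/t\in\{3,4,6\}\quad(E_6,E_7,E_8),\qquad\quad
1/t\in\{3,6\}\quad(G_{33},G_{34}),
\]
and that it then lies in an arithmetic lattice. The same holds for the connection induced on any intersection of mirrors of dimension at least five, with no assumption on the monodromy of the ambient connection. For $n=3$ the answer (Theorem \ref{thm:three}) is as follows. Here $F_4$ has two parameters, and $G_{32}$ is omitted because it reduces to the Lauricella case.
\begin{equation}\label{eq:list}
\begin{array}{c|l|l}
W&\text{values of $1/t$ in \cite{CHL,De}}&\text{further values}\\ \hline
F_4&\{3,3\},\{3,4\},\{3,6\},\{3,12\},\{4,4\},\{6,6\}&\{4,8\},\{5,10\}\\
G_{29}&3,\ 4&8\\
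H_4&3,\ 5&\\
G_{31}&3,\ 5&
\end{array}
\end{equation}

The main idea is to pass to rank two. A pair of nested parabolic subgroups whose ranks differ by two determines a Fuchsian equation of order two, and its monodromy is a subquotient of the group being studied. For sufficiently symmetric pairs this equation is a pullback of the Gauss hypergeometric equation, so the lists of Schwarz and Knapp apply. Testing discreteness on triangle groups is Mostow's strategy in \cite{Mo}, and related tests were used in $\PU(2,1)$ by Deraux, Parker and Paupert \cite{DPP}. The example \eqref{eq:g33} shows that the Lauricella subsystems are not enough, and the pairs which matter here involve the exceptional groups themselves. One non-discrete group ($G_{29}$ with $t=\frac16$) passes our tests and is dealt with at a cusp.

The paper is arranged as follows. Section \ref{sn:dunkl} recalls the connections and constructs the subquotients. Section \ref{sn:tri} turns these into a necessary condition for discreteness. Section \ref{sn:gens} describes the generating reflections, from which we get signatures and integrality. The two theorems are proved in sections \ref{sn:high} and \ref{sn:three}, and section \ref{sn:na} combines them with Mostow's.

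\section{Dunkl connections}\label{sn:dunkl}

Let $V$ be a finite dimensional Hilbert space and $W\subset\mathrm U(V)$ a finite irreducible complex reflection group. For each mirror $H$ choose a linear form $\phi_H$ with kernel $H$, and let $\pi_H$ be the orthogonal projection with kernel $H$. Fix numbers $\ka_H\in(0,1)$ depending only on the $W$-orbit of $H$.

A \emph{flat} is an intersection $L$ of mirrors, with $L=V$ allowed. Its pointwise stabiliser $W_L$ is a \emph{parabolic subgroup}. We will use the tables of these subgroups in \cite[Appendix C]{OT}. Let $L^\circ$ be the complement in $L$ of the mirrors not containing $L$, and let $p_L$ be the orthogonal projection onto $L$. The connection
\begin{equation}\label{eq:dunkl}
\nabla_L=d-\sum_{H\not\supset L}\ka_H\,p_L\pi_H\,\frac{d\phi_H}{\phi_H}
\end{equation}
on the tangent bundle of $L^\circ$ is flat and torsion free \cite[\S2]{CHL}. For $L=V$ it is the Dunkl connection, and in general it is called the longitudinal connection. Write $\Ga_L\subset\GL(L)$ for its monodromy group.

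We will call $\Ga_L$ \emph{Lorentzian} if it is irreducible and preserves a Hermitian form of signature $(n,1)$, where $n=\dim L-1$. We will call it \emph{discrete} if its image in $\PGL(L)$ is discrete.

\subsection*{Subquotients}
Given flats $M\subset N$, use \eqref{eq:dunkl} for $N$ but keep only the mirrors containing $M$. This defines a connection on the complement of those mirrors in $N\cap M^\perp$. We denote it by $W_M/W_N$. A direct factor common to $W_M$ and $W_N$ has no effect on it, and will be dropped from the notation. We say that $W_M/W_N$ \emph{occurs in} $L$ if some $W$-translate of $N$ lies in $L$.

\begin{lem}\label{lem:sub}
Suppose $M\subset N\subset L$, and let $\Pi$ be the fundamental group of the domain of $W_M/W_N$. There is a homomorphism $\Pi\to\Ga_L$ whose composition factors on $L$ are those of the monodromy of $W_M/W_N$, together with some of dimension one.
\end{lem}

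\begin{proof}
Choose $m\in M^\circ$ and $v\in L^\circ$, and a compact deformation retract $K$ of the domain of $W_M/W_N$. For small $\epsilon>0$ the maps
\[
y\mapsto m+\epsilon y+\epsilon^2v
\]
send $K$ into $L^\circ$ and are homotopic to one another. They define the homomorphism, up to conjugacy.

Let $\epsilon\to0$. The pullback of $d\phi_H/\phi_H$ tends to zero if $H\not\supset M$, and is zero if $H\supset N$. Otherwise it tends to $d\phi_H(y)/\phi_H(y)$. The character of the monodromy does not depend on $\epsilon$, so it equals that of the limiting connection. The residues of the limit are induced by the operators
\[
A=\sum_{H\cap N=N'}\ka_H\pi_H,
\]
where $N'$ runs over the flats of codimension one in $N$ that contain $M$.

Each $A$ is self-adjoint, kills $M$ and commutes with $W_N$. So it preserves $N$, the fixed space of $W_N$, and hence $N\cap M^\perp$. It also acts by a scalar on each irreducible summand of the $W_N$-module $N^\perp$, since these summands are pairwise non-isomorphic. Finally $L\cap N^\perp$ is the sum of its intersections with the summands, because $W_L$ is generated by reflections in $W_N$. Thus the limit is the direct sum of $W_M/W_N$ and connections of rank one. Representations with the same character have the same composition factors.
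\end{proof}

\begin{cor}\label{cor:sig}
Suppose $\Ga_L$ is Lorentzian, and that $W_M/W_N$ occurs in $L$ and has irreducible monodromy of rank at least two. Then this monodromy preserves a nondegenerate Hermitian form with at most one negative eigenvalue.
\end{cor}

\begin{proof}
If a subgroup of $\mathrm U(n,1)$ preserves an isotropic line $\ell$, its composition factors of dimension at least two lie in the definite space $\ell^\perp/\ell$. If it does not, all its invariant subspaces are nondegenerate, and it is an orthogonal sum of irreducible representations.
\end{proof}

\section{The lists of Schwarz and Knapp}\label{sn:tri}

For real $a,b,c$ let $T(a,b,c)\subset\PGL_2(\IC)$ be the projective monodromy group of the hypergeometric equation with exponent differences $a,b,c$. Call the triple \emph{dense} if this group is conjugate to a dense subgroup of $\PSU_2$ or of $\PSL_2(\IR)$. Put
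\[
\Delta=1-\cos^2\pi a-\cos^2\pi b-\cos^2\pi c-2\cos\pi a\cos\pi b\cos\pi c.
\]
If $\Delta\ne0$ the group is irreducible. It is then unchanged when the signs of $a,b,c$ are changed, or when integers with even sum are added to them.

\begin{thm}[Schwarz \cite{Sc}, Knapp \cite{Kn}; see also {\cite[\S3]{Mo}}]\label{thm:sk}
\ 

a) If $\Delta>0$ the triple is dense, unless two of $a,b,c$ lie in $\frac12+\IZ$ or the group is tetrahedral, octahedral or icosahedral. In the latter cases the denominators of $a,b,c$ all lie in $\{2,3,4\}$ or all lie in $\{2,3,5\}$.

b) If $\Delta<0$ one may arrange that $a,b,c\ge0$ and $a+b+c<1$. The triple is then dense unless, up to order, it has one of the forms
\[
(\tfrac1l,\tfrac1m,\tfrac1k),\quad
(\tfrac1m,\tfrac1m,\tfrac2k),\quad
(\tfrac12,\tfrac1m,\tfrac2m),\quad
(\tfrac13,\tfrac1m,\tfrac3m),\quad
(\tfrac1m,\tfrac1m,\tfrac4m),\quad
(\tfrac13,\tfrac17,\tfrac27),
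\]
where $k,l,m$ are positive integers or $\infty$.
\end{thm}

Most of our triples will contain the entry $\frac12$. The other two entries can then be replaced by their distances $b,c\in[0,\frac12]$ to $\IZ$, and we write $[b,c]$ for the result. In this case $\Delta$ has the sign of $b+c-\frac12$, and the polyhedral entries of Schwarz's list are
\begin{equation}\label{eq:poly}
[\tfrac13,\tfrac13],\quad[\tfrac13,\tfrac14],\quad[\tfrac13,\tfrac15],\quad
[\tfrac13,\tfrac25],\quad[\tfrac15,\tfrac25].
\end{equation}
Thus $[b,c]$ is dense unless
\begin{equation}\label{eq:right}
\tfrac12\in\{b,c,b+c\}\quad\text{or}\quad
\{b,c\}\text{ is }\{\tfrac1m,\tfrac1k\},\ \{\tfrac1m,\tfrac2m\}
\text{ or }\{\tfrac13,\tfrac25\}.
\end{equation}

\subsection*{Connections of rank two}
Suppose $P=N\cap M^\perp$ is a plane. Each singular line $\ell_j\subset P$ corresponds to a parabolic subgroup between $W_N$ and $W_M$, and this subgroup has exactly one irreducible factor $C_j$ not contained in $W_N$. By Schur's lemma the residue along $\ell_j$ is $k_j$ times the orthogonal projection with kernel $\ell_j$, where
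\begin{equation}\label{eq:k}
k_j=\frac1{\operatorname{rank}C_j}\sum_{H\text{ a mirror of }C_j}\ka_H.
\end{equation}

If $\sum k_j\ne2$ there are local affine coordinates for the connection which are homogeneous of degree $1-\frac12\sum k_j$. Their ratio is a locally injective multivalued function on $\IP(P)\setminus\{\ell_j\}$. It is the Schwarz map of a Fuchsian equation with exponent difference $1-k_j$ at $\ell_j$ and no other singularities (cf.\ \cite[\S\S1--2]{CHL}).

This equation descends to the quotient of $\IP(P)$ by any finite group of unitary symmetries of the weighted lines, each exponent difference being divided by the order of the stabiliser. In the following three cases the quotient equation is hypergeometric.
\begin{itemize}
\item[$\mathsf M_m$:] The lines $x^m=y^m$ with weight $k$ and $xy=0$ with weight $k'$. The symmetries are $x\leftrightarrow y$ and $x\mapsto e^{2\pi i/m}x$. The triple is $(\frac12,\frac{1-k}2,\frac{1-k'}m)$.
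\item[$\mathsf R_m$:] A set of $2m$ equally spaced real lines with alternating weights $k,k'$. The triple is $(\frac1m,\frac{1-k}2,\frac{1-k'}2)$.
\item[$\mathsf T$:] Four lines of weight $k$ forming a regular tetrahedron in $\IP(P)$. The triple is $(\frac12,\frac13,\frac{1-k}3)$.
\end{itemize}
In each case the projective monodromy of $W_M/W_N$ has finite index in $T(a,b,c)$. The excluded case $\sum k_j=2$ means $a+b+c=1$, so it does not arise for a dense triple.

\begin{prop}\label{prop:test}
If a connection with a dense triple occurs in $L$, then $\Ga_L$ is not discrete.
\end{prop}

\begin{proof}
A finite index subgroup of $T(a,b,c)$ has the same closure as $T(a,b,c)$, and so is irreducible. By Lemma \ref{lem:sub} the image of $\Pi$ in $\Ga_L$ lies in a group $G$ of block triangular matrices, with one diagonal block of size two and the others of size one. The kernel of $G\to\PGL_2(\IC)$ is connected and solvable.

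Auslander's theorem \cite[8.24]{Ra} says that if $R$ is a closed connected solvable normal subgroup of a Lie group $G$, and $S$ is a closed subgroup with solvable identity component, then the closure of the image of $S$ in $G/R$ has solvable identity component. If $\Ga_L$ were discrete we could take for $S$ the group generated by the scalars and the image of $\Pi$. This contradicts density.
\end{proof}

\subsection*{Examples}
When the reflections have order two we write $\ka_H=1-2t$, so that $0<t<\frac12$. For $F_4$ and its subgroups we use $t$ for the long roots and $s$ for the short roots, and $\widetilde A_2$ is made of short roots. The connections we need are listed below. The column headed $C,C'$ gives the factors from which $k,k'$ are computed by \eqref{eq:k}.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{r|l|c|l|l}
&W_M/W_N&\text{lines}&C,\ C'&\text{triple}\\ \hline
1&A_2/1&\mathsf R_3&A_1,\ \text{none}&(\frac13,\,t,\,\frac12)\\
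2&A_3/A_1&\mathsf M_1&A_1,\ A_2&(\frac12,\,t,\,3t-\frac12)\\
3&A_4/A_2&\mathsf M_1&A_1,\ A_3&(\frac12,\,t,\,4t-1)\\
4&D_5/D_3&\mathsf M_2&A_1,\ D_4&(\frac12,\,t,\,3t-1)\\
5&E_6/(A_2\times A_2)&\mathsf R_3&A_1,\ A_5&(\frac13,\,t,\,3t-1)\\
6&E_7/(D_4\times A_1)&\mathsf M_2&D_5,\ D_6&(\frac12,\,4t-\frac32,\,5t-2)\\
7&G_{33}/G(3,3,3)&\mathsf T&G(3,3,4)&(\frac12,\,\frac13,\,3t-\frac76)\\
8&B_3/B_1&\mathsf M_2&A_1,\ B_2&(\frac12,\,t,\,t+s-\frac12)\\
9&F_4/B_2&\mathsf M_2&B_3,\ C_3&(\frac12,\,2t+s-1,\,t+2s-1)\\
10&F_4/\widetilde A_2&\mathsf R_3&A_1,\ C_3&(\frac13,\,t,\,t+2s-1)\\
11&H_4/I_2(5)&\mathsf R_5&A_1,\ H_3&(\frac15,\,t,\,5t-2)\\
12&G_{29}/G(4,4,2)&\mathsf M_4&B_3,\ G(4,4,3)&(\frac12,\,3t-1,\,2t-\frac34)\\
13&G_{31}/G(4,2,2)&\mathsf M_4&G(4,2,3)\text{ twice}&(\frac12,\,5t-2,\,\frac52t-1)\\
14&G(4,2,3)/G(4,2,1)&\mathsf M_4&A_1,\ G(4,2,2)&(\frac12,\,t,\,\frac32t-\frac12)
\end{array}
\]

Rows 1--4, 8, 9 and 14 are read off in the standard coordinates. In rows 5, 10 and 11 the roots orthogonal to $W_N$ generate a dihedral group of order $2m$ acting on $P$. This gives $m$ lines, and the remaining mirrors cut out their $m$ bisectors (9, 6 and 10 mirrors for each bisector, respectively).

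For row 6, the roots of $E_7$ orthogonal to $D_4$ are three orthogonal pairs $\pm\beta_j$. The remaining roots outside $D_4$ project to the vectors $(\pm\beta_j\pm\beta_k)/2$, eight to each, and we restrict to $\beta_3=0$. For row 7, put $x_1=x_2=x_3=0$ in \eqref{eq:g33}.

For rows 12 and 13, the mirrors of $G_{29}$ (resp.\ $G_{31}$) are those of $G(4,4,4)$ (resp.\ $G(4,2,4)$) together with
\[
x_1+i^ax_2+i^bx_3+i^cx_4=0,\qquad a+b+c\equiv0\bmod4\quad(\text{resp.}\bmod2),
\]
and we put $x_1=x_2=0$.

\begin{lem}\label{lem:first}
Suppose $\Ga_L$ is discrete. If row 1 occurs in $L$, then $t=\frac25$ or $t=1/p$ for an integer $p\ge3$. If row 2 occurs as well, then $t=1/p$ with
\begin{equation}\label{eq:ten}
p\in\{3,4,5,6,7,8,9,10,12,18\}.
\end{equation}
\end{lem}

\begin{proof}
The first statement is \eqref{eq:right} applied to $[\frac13,t]$. At $t=\frac25$ row 2 gives $[\frac25,\frac3{10}]$, which is dense. For $p\ge7$ it gives $[\frac1p,\frac{p-6}{2p}]$, which is dense unless $p-6$ divides $12$.
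\end{proof}

\section{Generating reflections}\label{sn:gens}

In this section $W$ is one of $A_r$, $E_r$, $F_4$, $H_4$, $G_{29}$, $G_{32}$, $G_{33}$, $G_{34}$, and $r=\dim V$. The braid group $\pi_1(V^\circ/W)$ is generated by $r$ loops around the mirrors, which satisfy the braid relations of the diagram of $W$ \cite{BMR,BM,Be}. The diagram is a tree, except for $G_{29}$, $G_{33}$ and $G_{34}$. In those cases it has a single cycle, a triangle. The three generators of the triangle satisfy the relations of the braid group of $G(e,e,3)$, with $e=4,3,3$ respectively. In particular their product $\delta$, in a suitable order, has $\delta^{2e}$ commuting with all three.

The Dunkl connection descends to $V^\circ/W$. Its monodromy group $\widetilde\Ga$ there contains $\Ga_V$ with finite index. Orienting the loops suitably, $\widetilde\Ga$ is generated by pseudo-reflections
\[
R_j=1+e_j\otimes\alpha_j,\qquad \det R_j=z_j=e^{2\pi it_j},\qquad
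t_j=(1-\ka_H)/|W_H|,
\]
where $H$ is the corresponding mirror. We write $z$ when all the $z_j$ agree.

As in \cite[\S3]{Bo} we record the $R_j$ by the matrix $u_{jk}=\alpha_j(e_k)$, which is defined up to diagonal conjugation. When the $e_j$ are linearly independent, Killing's factorisation of their product \cite[Theorem 2]{Bo} gives
\begin{equation}\label{eq:killing}
\det u=\det(R_r\cdots R_1-1).
\end{equation}
The same holds for any subset of the $R_j$, acting on the span of their $e_j$.

\begin{lem}\label{lem:u}
We have $u_{jj}=z_j-1$, and $u_{jk}=0$ if $j\ne k$ are not adjacent. For an edge with braid relation of length $3$, $4$ or $5$ respectively,
\[
u_{jk}u_{kj}=-z_j,\qquad -z_j-z_k,\qquad -4\cos^2(\pi/5)\,z_j.
\]
The products of the entries of $u$ around the triangle, in its two directions, are $-c_0z$ and $\bar c_0z^2$, where $c_0$ is the value of the first product for $W$ itself.
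\end{lem}

\begin{proof}
The $R_j$ depend analytically on $\ka$, and at $\ka=0$ they are the generators of $W$. So we may assume $\ka$ is small, and the $e_j$ are then independent. Commuting generators therefore have $u_{jk}=0$. A braid relation allows finitely many values of $u_{jk}u_{kj}$, and continuity selects those stated.

The three generators of the triangle act irreducibly on the span of their $e_j$, so $\delta^{2e}$ is a scalar there. Since $\det\delta=z^3$, the eigenvalues of $\delta$ on this span are $-z$ times their values at $\ka=0$. Hence the trace of $\delta$ on the span is a constant multiple of $z$. This trace equals $3z+\sum u_{jk}u_{kj}+c$, where the sum is over the three edges and $c$ is one of the two cyclic products. So $c=-c_0z$. The product of the two cyclic products is the product of the three numbers $u_{jk}u_{kj}$, namely $-|c_0|^2z^3$, and this gives the other one.
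\end{proof}

\begin{rmk}
Suppose $W$ is generated by involutions and there is a single parameter. The lemma then says that the off-diagonal part of $u$ comes from that of $W$ by multiplying one triangular half by $-z$. This is the scalar shift of Boalch \cite[\S3]{Bo}. For $G_{29}$ these matrices appear in \cite[\S5.2]{De}.
\end{rmk}

We will use two consequences of the lemma.

First, $u_{jk}/(z_j-1)$ is diagonally conjugate to a Hermitian matrix $h$ with ones on the diagonal. Indeed its edge products are positive, and its two cyclic products are complex conjugate. If $\det h=0$ then $\widetilde\Ga$ is reducible. Otherwise the $e_j$ are a basis, and after rescaling them $h$ is the Gram matrix of an invariant form. In that case $\Ga_V$ is irreducible, since it contains a nontrivial power of each $R_j$ and the diagram is connected.

Second, we can normalise $u$ so that one entry on each edge of a spanning tree is $1$. For $G_{29}$ we take the tree which omits the edge of length four. For $E_r$ and $F_4$ the entries then lie in $\IZ[z_j^{\pm1}]$. For $G_{29}$ they lie in $\IZ[i][z^{\pm1}]$, and for $G_{33},G_{34}$ in $\IZ[\om][z^{\pm1}]$. When $\det u\ne0$ the matrices of $\widetilde\Ga$ in the basis $e_j$ have entries in the same ring. By continuity their characteristic polynomials have coefficients in this ring for all $\ka$.

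\subsection*{Signatures}
For a real group with one parameter, the eigenvalues of $\sin(\pi t)\,h$ are
\[
\sin\pi t-\cos(\pi m_j/d),
\]
where the $m_j$ are the exponents of $W$ and $d$ is its Coxeter number. Hence $A_4$ has signature $(2,2)$ at $t=\frac1{12}$, and $H_4$ is Lorentzian exactly when $\frac2{15}<t<\frac7{15}$.

For $F_4$ one finds
\[
\det h=\frac{2\cos2\pi(t+s)-1}{16\sin^2\pi t\,\sin^2\pi s},
\]
so this group is Lorentzian exactly when $\frac16<t+s<\frac56$.

For $G_{29}$ number the vertices so that the edges $12,23,34$ have length three and $24$ has length four. At $\ka=0$ the element $\delta$ is a Coxeter element of $G(4,4,3)$ or its inverse. So, up to replacing $i$ by $-i$ throughout, its eigenvalues on the span of $e_2,e_3,e_4$ are $\pm\sqrt i\,z$ and $iz$. By \eqref{eq:killing} the corresponding minor of $u$ is
\begin{equation}\label{eq:minor}
d_{234}=(z^2+i)(z+i).
\end{equation}
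Expanding along the first row gives
\[
\det u=(z-1)\,d_{234}+z(z^2-z+1)=\frac{z^5-i}{z-i}.
\]
The sign of $i$ is the one written. Indeed at $t=\frac9{20}$ we have $\sum\ka_H\pi_H=1$, so the Euler vector field is flat and $\det u$ must vanish.

The zeros of $\det u$ are simple and occur at $20t=1,9,13,17$. Allowing $0<t<1$ in the formulae, we conclude that $h$ is definite for $\frac9{20}<t<\frac{13}{20}$ and has signature $(3,1)$ for $\frac1{20}<t<\frac9{20}$.

\section{Dimension four and above}\label{sn:high}

\begin{thm}\label{thm:high}
Let $W$ be $E_6,E_7,E_8,G_{33}$ or $G_{34}$, and let $L$ be a flat of dimension at least five such that $\Ga_L$ is Lorentzian. Then $\Ga_L$ is discrete if and only if $t=\frac13$, or $t=\frac16$, or $t=\frac14$ and $W$ is of type $E$. In these cases it is contained in an arithmetic lattice.
\end{thm}

\begin{proof}
Suppose $\Ga_L$ is discrete. We first check which rows of the table occur in $L$. The rank of $W_L$ is at most $\dim V-5$, and in this range a parabolic subgroup is determined up to conjugacy by its type. In each case $W$ has a parabolic subgroup of type $A_2\times W_L$, so row 1 occurs.

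For $E_6,G_{33},G_{34}$ the group $W_L$ is trivial or $A_1$. So rows 2 and 3 occur, as do rows 4 and 5 for $E_6$ and row 7 for $G_{33},G_{34}$. These groups also have a parabolic subgroup $A_4\times W_L$, so $A_4/1$ occurs.

For $E_7$ the group $W_L$ is conjugate into every parabolic subgroup of type $A_2\times A_1$ or $A_3$. Using the subgroups $A_3\times A_2$, $A_4\times A_2$, $D_5$ and $E_7$, we see that rows 2, 3, 4 and 6 occur. For $E_8$ the group $W_L$ is conjugate into every parabolic subgroup of type $A_3\times A_1$. The same four rows occur, by means of $A_3\times A_3$, $A_4\times A_3$, $D_5\times A_1$ and $E_7$.

Now apply Proposition \ref{prop:test}. By Lemma \ref{lem:first} we have $t=1/p$ with $p$ as in \eqref{eq:ten}. For $p=7,9,18$, row 3 gives the dense triples
\[
[\tfrac17,\tfrac37],\qquad[\tfrac19,\tfrac49],\qquad[\tfrac1{18},\tfrac29].
\]
Thus $p\in\{3,4,5,6,8,10,12\}$, and we treat the groups in turn.

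i) For $E_7$ and $E_8$, row 4 at $p=10$ gives $[\frac1{10},\frac3{10}]$. Row 6 at $p=5,8,12$ gives $[\frac3{10},0]$, $[0,\frac38]$, $[\frac16,\frac5{12}]$. All four are dense.

ii) For $E_6$, row 4 again excludes $p=10$. Row 5 at $p=5$ gives $(\frac13,\frac15,\frac25)$, which is dense by Theorem \ref{thm:sk}b. At $p=8$ it gives $(\frac13,\frac18,\frac58)$, which has $\Delta=(\sqrt2-1)/4$ and is dense by Theorem \ref{thm:sk}a. The value $p=12$ is excluded by Corollary \ref{cor:sig}, since $A_4/1$ is then irreducible of signature $(2,2)$.

iii) For $G_{33}$ and $G_{34}$, the value $p=12$ is excluded in the same way. Row 7 at $p=4,5,8,10$ gives the dense triples
\[
[\tfrac13,\tfrac5{12}],\qquad[\tfrac13,\tfrac{13}{30}],\qquad
[\tfrac13,\tfrac5{24}],\qquad[\tfrac13,\tfrac2{15}].
\]
The first of these disposes of the example in the introduction.

Conversely suppose $t$ is one of the stated values, and let $K$ be $\IQ(i)$ if $t=\frac14$ and $\IQ(\om)$ otherwise. By section \ref{sn:gens} the characteristic polynomials of the elements of $\Ga_V$ have coefficients in $\mathcal O_K$. Apply Lemma \ref{lem:sub} to $0\subset L\subset V$. It shows that the monodromy of $\nabla_L$ is a composition factor of a representation with image in $\Ga_V$. Since $\dim L>\frac12\dim V$, it is the only factor of that dimension, so its character is fixed by $\operatorname{Aut}(\IC/K)$. The traces of $\Ga_L$ therefore lie in $\mathcal O_K$.

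As $\Ga_L$ is irreducible, its $\mathcal O_K$-span is then an order in a $K$-form of $\operatorname{End}(L)$. This order is stable under the adjoint involution, which takes $g\in\Ga_L$ to $g^{-1}$. Because $K$ is imaginary quadratic, the unitary group of the order is an arithmetic lattice, and it contains $\Ga_L$.
\end{proof}

\section{Dimension three}\label{sn:three}

\begin{thm}\label{thm:three}
Let $W$ be $F_4,G_{29},H_4$ or $G_{31}$, and suppose $\Ga_V$ is Lorentzian. Then $\Ga_V$ is discrete if and only if $1/t$ (or $\{1/t,1/s\}$, for $F_4$) appears in \eqref{eq:list}. The three groups in the last column of \eqref{eq:list} are Lorentzian and are contained in cocompact arithmetic lattices.
\end{thm}

The groups in the middle column of \eqref{eq:list} are lattices by \cite{CHL}. Deraux \cite{De} showed that they are all arithmetic except for $G_{29}$ with $t=\frac13$. So we have to exclude the unlisted values and to treat the last column.

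\subsection*{The group $F_4$}
Suppose $\Ga_V$ is discrete. The situation is symmetric in $t$ and $s$, and by Lemma \ref{lem:first} each is $\frac25$ or the reciprocal of an integer. If $t=\frac25$, row 8 gives $[\frac25,|s-\frac1{10}|]$, which for these values of $s$ is dense unless $s=\frac15$. But then row 10 gives the dense triple $(\frac13,\frac25,\frac15)$. Hence $t=1/p$ and $s=1/q$ with $p,q\ge3$.

If $t+s\ge\frac12$, the only pair missing from \eqref{eq:list} is $\{3,5\}$. For this pair row 9 gives $[\frac2{15},\frac4{15}]$, which is dense.

There remains the range $\frac16<t+s<\frac12$. Put $a=2t+s$ and $b=t+2s$. Both lie in $(0,1)$, and $|a-b|=|t-s|<\frac13$. Row 9 has
\[
\Delta=-\cos\pi(a+b)\cos\pi(a-b)>0.
\]
So either one of $a,b$ equals $\frac12$, or row 9 is one of the triples \eqref{eq:poly}.

If $b=\frac12$ then $(p-2)(q-4)=8$, and the case $a=\frac12$ is symmetric. This gives the listed pairs $\{3,12\}$, $\{4,8\}$, $\{6,6\}$ and $\{5,10\}$. The triples \eqref{eq:poly} are excluded as follows.

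i) For $[\frac13,\frac13]$ we need $a=b$, and so $p=q=9$. Then row 8 gives $[\frac19,\frac5{18}]$, which is dense.

ii) For the next three, exactly one of $a,b$ has denominator divisible by $3$. From $3t=2a-b$ and $3s=2b-a$ we see that $9$ divides $p$ and $q$. As $t+s>\frac16$ this forces $p=q=9$, so $a=b$, a contradiction.

iii) For $[\frac15,\frac25]$ we need $|t-s|=\frac15$, and so $\{p,q\}=\{4,20\}$. But then $a$ and $b$ have denominator $20$.

Finally consider $\{4,8\}$ and $\{5,10\}$. These groups are Lorentzian by section \ref{sn:gens}, and are defined over $\IZ[e^{2\pi i/8}]$ and $\IZ[e^{2\pi i/5}]$. The numbers $(|h_{12}|^2,|h_{23}|^2,|h_{34}|^2)$ are
\[
\Bigl(\tfrac12,\ 1+\tfrac1{\sqrt2},\ 1+\tfrac1{\sqrt2}\Bigr)
\qquad\text{and}\qquad
\Bigl(\tfrac{5+\sqrt5}{10},\ \tfrac{3+\sqrt5}2,\ \tfrac{3+\sqrt5}2\Bigr).
\]
Let $(x_1,x_2,x_3)$ be the result of changing the sign of the square root. The leading minors of the Galois conjugate form are
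\[
1,\qquad 1-x_1,\qquad 1-x_1-x_2,\qquad (1-x_1)(1-x_3)-x_2,
\]
and in both cases they are positive. So the conjugate form is definite, and the integral unitary group is a cocompact arithmetic lattice containing $\Ga_V$.

\subsection*{The group $H_4$}
Here $t>\frac2{15}$, so Lemma \ref{lem:first} leaves $t=1/p$ with $3\le p\le7$. For $p=4,6,7$, row 11 gives
\[
(\tfrac15,\tfrac14,\tfrac34),\qquad(\tfrac15,\tfrac16,\tfrac56),\qquad
(\tfrac15,\tfrac17,\tfrac57).
\]
Multiplied by $\pi$, these are the angles of spherical triangles, so $\Delta>0$. They are dense by Theorem \ref{thm:sk}a.

\subsection*{The group $G_{31}$}
Again $t=1/p$ with $p$ as in \eqref{eq:ten}. For $p=4,6,7,8,9,12,18$, row 13 gives
\[
[\tfrac14,\tfrac38],\ \ [\tfrac16,\tfrac5{12}],\ \ [\tfrac27,\tfrac5{14}],\ \
[\tfrac38,\tfrac5{16}],\ \ [\tfrac49,\tfrac5{18}],\ \
[\tfrac5{12},\tfrac5{24}],\ \ [\tfrac5{18},\tfrac5{36}].
\]
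For $p=10$, row 14 gives $[\frac1{10},\frac7{20}]$. All of these are dense by \eqref{eq:right}.

\subsection*{The group $G_{29}$}
Once more $p$ is as in \eqref{eq:ten}. For $p=5,7,9,10,12,18$, row 12 gives the dense triples
\[
[\tfrac25,\tfrac7{20}],\quad[\tfrac37,\tfrac{13}{28}],\quad
[\tfrac13,\tfrac{17}{36}],\quad[\tfrac3{10},\tfrac9{20}],\quad
[\tfrac14,\tfrac5{12}],\quad[\tfrac16,\tfrac{13}{36}].
\]
For $p=8$ the group is Lorentzian and is defined over $\IZ[z]$, where $z=e^{2\pi i/8}$. The automorphism $z\mapsto-z$ fixes $i$ and replaces $t$ by $\frac58$, where $h$ is definite. So the group lies in a cocompact arithmetic lattice. The next lemma therefore completes the proof of Theorem \ref{thm:three}.

\begin{lem}
For $W=G_{29}$ and $t=\frac16$ the group $\Ga_V$ is not discrete.
\end{lem}

\begin{proof}
It is enough to treat $\widetilde\Ga$. We will find two transvections with the same isotropic vector and incommensurable parameters. The invariant form is taken to be linear in its first variable.

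Here $|z-1|=1$, so the $e_j$ are unit vectors with $|\ip{e_1}{e_2}|=|\ip{e_3}{e_4}|=1$. Adjust the phase of $e_4$ so that $\ip{e_3}{e_4}=1$, and put $\nu=e_4-e_3$. Then $\nu$ is isotropic and orthogonal to $e_1$ and $e_3$. The Gram determinant of $e_2,e_3,e_4$ equals $-|\ip{e_2}{\nu}|^2$, so \eqref{eq:minor} gives
\[
|\ip{e_2}{\nu}|^2=|(z^2+i)(z+i)|=2+\sqrt3.
\]
Hence there is a number $c$, with $|c|^2=2-\sqrt3$, such that the unit vector $f=e_1+c\nu$ is orthogonal to $e_2,e_3,e_4$.

The element $\delta^8$ fixes $f$ and acts on $f^\perp$ by $z^8=\om$. Also $R_j^2$ has eigenvalue $\om$. So, up to scalars, $\widetilde\Ga$ contains the reflections
\[
S_a(v)=v+(\om-1)\ip va\,a
\]
for $a=e_3,\ e_3+\nu,\ e_1$ and $e_1+c\nu$.

We claim that if $a$ is a unit vector and $m$ is an isotropic vector orthogonal to $a$, then
\begin{equation}\label{eq:transv}
(S_aS_{a+m})^3\,v=v+3i\sqrt3\,\ip vm\,m.
\end{equation}
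Put $x=\ip va$ and $y=\ip vm$. The map $S_aS_{a+m}$ adds to $v$ a multiple of $a$ and the vector $(\om-1)(x+y)m$. It fixes $y$ and multiplies $x-\om^2y$ by $\om^2$. After three steps $x$ is restored, so the multiples of $a$ cancel. The multiples of $m$ add up to $3(\om-1)(\om^2+1)y\,m=3i\sqrt3\,y\,m$, which proves the claim.

Apply \eqref{eq:transv} to $(a,m)=(e_3,\nu)$ and $(e_1,c\nu)$. We obtain two elements of the one-parameter group $v\mapsto v+i\tau\ip v\nu\nu$, $\tau\in\IR$, whose parameters have the irrational ratio $2-\sqrt3$.
\end{proof}

\section{Non-arithmetic lattices}\label{sn:na}

It remains to bring in the classical groups. Let $\mu_1,\ldots,\mu_{n+3}\in(0,1)$ have sum $2$, with $n\ge3$, and suppose the Lauricella monodromy group with these weights is discrete in $\PU(n,1)$. By Mostow's classification \cite{Mo} it lies in an arithmetic lattice, unless $n=3$ and the weights are $(3,3,3,3,5,7)/12$.

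\begin{cor}
Let $W$ be any finite irreducible complex reflection group. Suppose that either $L$ is a flat of dimension at least five, or $L=V$ has dimension four. If the image of $\Ga_L$ is a non-arithmetic lattice in $\PU(n,1)$, then $n=3$. Moreover the lattice is commensurable either with the Deligne--Mostow lattice of weights $(3,3,3,3,5,7)/12$, or with Deraux's lattice, that of $G_{29}$ with $t=\frac13$.
\end{cor}

\begin{proof}
Suppose first that $W$ is a symmetric group or $G(m,p,r)$. Then $\nabla_L$ is a Lauricella connection, written in the second case in the $m$-th powers of the coordinates (cf.\ \cite[\S2.3]{CHL}). So $\Ga_L$ has finite index in a Lauricella monodromy group. That group is irreducible, so its weights are not integers and it depends only on their fractional parts. Its signature is $(n,1)$, so after complex conjugation if necessary these fractional parts have sum $2$, and Mostow's theorem applies.

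The group $G_{32}$ has the same diagram as $A_4$. By Lemma \ref{lem:u} it gives the same group $\widetilde\Ga$ as $A_4$ does for the same value of $t$, so it is covered too. The remaining groups of rank at least four are those of Theorems \ref{thm:high} and \ref{thm:three}.
\end{proof}

\begin{rmk}
The corollary concerns this construction only. Whether $\PU(n,1)$ contains a non-arithmetic lattice for some $n\ge4$ remains open. We have also not classified the discrete groups attached to proper flats of dimension four, nor decided whether the three further groups in \eqref{eq:list} have finite index in the arithmetic lattices containing them.
\end{rmk}

\end{document}
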